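\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exple}[thm]{Example}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PS}{\mathrm{P}\Sigma}
\newcommand{\PSO}{\mathrm{P}\Sigma\mathrm{O}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Nov}{\operatorname{Nov}}

\title[Higher invariants of the McCool groups]{Higher Bieri--Neumann--Strebel--Renz invariants of the McCool groups}
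\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The McCool groups of basis-conjugating automorphisms of a free group are assembled from free abelian groups indexed by hypertrees. We study their homological Bieri--Neumann--Strebel--Renz invariants $\Sigma^m$ in every degree and every rank. If a character involves $s$ vertices, we prove that the first invariant which does not contain it has degree between $s/10$ and $s-2$. We deduce that the invariants stabilize: the complement of $\Sigma^m$ is a finite union of rational subspaces, all of which come from the group of rank $12m$. We also give an exact formula for the characters with one source, and a polynomial bound, in the rank, for the Betti numbers of the mod $\ell$ homology covers.
\end{abstract}

\selectlanguage{french}

\begin{abstract}
Les groupes de McCool sont obtenus en recollant des groupes abéliens libres indexés par les hyperarbres. Nous étudions leurs invariants homologiques de Bieri--Neumann--Strebel--Renz $\Sigma^m$ en tout degré et en tout rang. Si un caractère fait intervenir $s$ sommets, le premier invariant qui ne le contient pas est de degré compris entre $s/10$ et $s-2$. Il en résulte que le complémentaire de $\Sigma^m$ est une réunion finie de sous-espaces rationnels, qui proviennent tous du groupe de rang $12m$. Nous donnons aussi une formule exacte pour les caractères à une source, et une borne polynomiale en le rang pour les nombres de Betti des revêtements d'homologie modulo $\ell$.
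\end{abstract}

\selectlanguage{english}

\tableofcontents

\section*{Introduction}

The poset of hypertrees entered group theory with the work of D. McCullough and A. Miller \cite{McCuMi}. It is the fundamental domain of a contractible complex acted on by $\PSO_n$, the quotient by inner automorphisms of the group $\PS_n$ of automorphisms of the free group $F_n$ which send each generator to a conjugate of itself. These two groups are named after J. McCool, who gave a presentation of $\PS_n$ \cite{McCool}. N. Brady, J. McCammond, J. Meier and A. Miller \cite{BMMM} deduced from the Cohen--Macaulay property of the poset that they are duality groups. J. McCammond and J. Meier \cite{McCM} obtained their $\ell^2$-Betti numbers from the dimension $(n-1)^{n-2}$ of its homology, and C. Jensen, J. McCammond and J. Meier \cite{JMM} computed their cohomology rings. B. Oger \cite{Oger} then identified the action of the symmetric group on the homology of the poset in terms of the $\operatorname{PreLie}$ operad, as conjectured by F. Chapoton \cite{Chap}.

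Much less is understood about the normal subgroups of these groups. The finiteness properties of those with abelian quotient are governed by the invariants $\Sigma^m$ of R. Bieri, W. Neumann, R. Strebel and B. Renz \cite{BNS,BR}, which are sets of real characters. L. Orlandi-Korner \cite{OK} computed $\Sigma^1(\PS_n)$. In the language used below, a character lies outside $\Sigma^1$ exactly when its support consists of three vertices. D. Cohen \cite{Cohen} proved the corresponding result for the first resonance variety. In higher degrees, M. Zaremsky \cite{Zar} located the positive and negative characters, and M. Ershov and M. Zaremsky \cite{EZ} proved that each $\Sigma^m$ is either dense or empty. P. Ardaiz Galé, M. Escartín Ferrer and C. Martínez Pérez \cite{AEM} have recently studied these invariants for actions with a strong fundamental domain. Density results describe the generic characters. The problem considered here is to describe the exceptional ones, which depend on the vanishing of exponentially many subset sums.

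This article locates every character, up to a bounded factor in the degree. Let $d(\chi)$ be the least $m$ such that $\chi$ is not in the homological invariant $\Sigma^m$. When $\chi$ has values in $\Z$, it is also the least $m$ such that $\ker\chi$ is not of type $\FP_m$. Theorem \ref{main} states that, in every McCool group,
\begin{equation*}
\tfrac{1}{10}\,|\supp\chi|\ \leq\ d(\chi)\ \leq\ |\supp\chi|-2 .
\end{equation*}
Theorem \ref{stability} deduces that, for fixed $m$, the invariants $\Sigma^m$ of all the groups $\PS_n$ with $n\geq 12m$ are determined by the invariant of the single group $\PS_{12m}$, whose complement is a finite union of rational subspaces. The same holds for $\PSO_n$. Thus Orlandi-Korner's theorem has an analogue in each degree. The lower bound holds for very general coefficients (theorem \ref{vanishing}), so it applies as well to all the characteristic varieties. For characters with only one source, theorem \ref{onesource} gives the exact value of $d(\chi)$ in terms of zero-sum partitions. We do not obtain an exact formula for $d(\chi)$ in general, and we only treat the homological invariants. The best constant in place of $1/10$ is at most $1/3$ (example \ref{triples}).

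We work on a classifying space which is a union of tori indexed by hypertrees. For $\PS_n$, it is a version of J. Griffin's moduli space of cactus products \cite{Griffin}. Two other ideas are borrowed. The induction of section \ref{induction} follows Quillen's scheme for homological stability, applied to a cube of subspaces as in the theory of FI-modules \cite{CE}; with trivial coefficients, the stability of the McCool groups is due to J. Wilson \cite{Wilson}. The distinction between live and dead cells comes from J. Meier, H. Meinert and L. VanWyk \cite{MMV}.

The reader may wish to begin with appendix \ref{appdepth}, which fixes our rules of computation in Borel--Moore homology, and with appendix \ref{appsigma}, which recalls the invariants $\Sigma^m$. The first section constructs the classifying space and decomposes it according to rooted forests. The second one studies the subspaces where some vertices are held in a prescribed position. The vanishing theorem is proved in the third section, and the last one applies it to the invariants.

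\section{Construction of the classifying space}

Throughout, $V$ is a finite subset of $\{0,1,2,\ldots\}$ with at least two elements. The element $0$, when it belongs to $V$, plays a special role and is called the \emph{base vertex}.

\subsection{Hypertrees and their branches}

\begin{defi}
A \textbf{hypertree} on $V$ is a set of subsets of $V$ of cardinality at least two, called \emph{edges}, such that the bipartite incidence graph of vertices and edges is a tree. We write $T\preceq T'$ if each edge of $T'$ is contained in an edge of $T$, and $\HT(V)$ for the resulting poset.

The \textbf{branches} of $T$ at a vertex $u$ are the sets of vertices of the components of the incidence graph with $u$ removed. They form a partition $\pi_u(T)$ of $V\setminus\{u\}$.
\end{defi}

\begin{defi}
Let $(\pi_u)_{u\in V}$ be partitions of the sets $V\setminus\{u\}$. We say that $u$ \emph{separates} $v$ from $x$ if $v$ and $x$ lie in different blocks of $\pi_u$. The family is \textbf{compatible} if there are no distinct vertices $u,v,x$ such that $u$ separates $v$ from $x$ and $v$ separates $u$ from $x$.
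\end{defi}

The following description of the poset goes back to \cite{McCuMi}.

\begin{lem}\label{partitions}
The map $T\mapsto(\pi_u(T))_{u\in V}$ is a bijection from $\HT(V)$ onto the set of compatible families. Moreover, $T\preceq T'$ if and only if $\pi_u(T')$ refines $\pi_u(T)$ for all $u$.
\end{lem}

\begin{proof}
If $u$ separates $v$ from $x$ in a hypertree, the path from $u$ to $x$ avoids $v$. So the family of branches is compatible. A set of vertices lies in an edge if and only if no vertex separates two of its elements. This gives the injectivity and the assertion on the order.

Consider now a compatible family. If all its partitions have one block, it comes from the hypertree with one edge. Otherwise, let $B_1,\ldots,B_k$ be the blocks of some $\pi_u$, with $k\geq2$. By induction, the restriction of the family to $B_i\cup\{u\}$ comes from a hypertree $T_i$, which has only one branch at $u$. For $v\in B_i$, compatibility shows that all the vertices outside $B_i$ lie in the block of $\pi_v$ containing $u$. The union of the $T_i$ thus has the required branches.
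\end{proof}

\subsection{The union of the hypertree tori}

For $u\in V$, let $\T_u$ be the torus of functions $\theta_u\colon V\setminus\{u\}\to\R/\Z$, taken up to an additive constant.

\begin{defi}
The space $X_V$ is the set of families $\theta=(\theta_u)\in\prod_{u\in V}\T_u$ such that, for all distinct vertices $u,v,x$,
\begin{equation}\label{compat}
\theta_u(x)=\theta_u(v)\qquad\text{or}\qquad\theta_v(x)=\theta_v(u),
\end{equation}
and such that $\theta_0$ is constant if $0\in V$. A vertex $u$ is a \textbf{leaf} of $\theta$ if $\theta_u$ is constant. For $B\subseteq V$ with $|B|\geq2$, we write $p_B\colon X_V\to X_B$ for the restriction map. We set $G_V=\pi_1(X_V)$.
\end{defi}

Condition \eqref{compat} says that the partitions into level sets of the $\theta_u$ are compatible. They therefore define a hypertree $T(\theta)$. For each hypertree $T$, the set
\begin{equation*}
\T_T=\{\theta\in X_V : T(\theta)\preceq T\}
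\end{equation*}
is a torus of dimension at most $|V|-2$: it is defined by asking that each $\theta_u$ be constant on the branches of $T$ at $u$. The space $X_V$ is the union of these tori. For a point $t$ of the order complex $|\HT(V)|$, let $T_t$ be the least element of the chain which carries $t$. We set
\begin{equation}\label{hocolim}
\widehat X_V=\{(t,\theta)\in|\HT(V)|\times X_V : \theta\in\T_{T_t}\}.
\end{equation}
The projection $\widehat X_V\to X_V$ is piecewise linear. Its fibre over $\theta$ is the order complex of $\{T : T\succeq T(\theta)\}$, which is a cone. Hence it is a homotopy equivalence.

\begin{prop}\label{aspherical}
The space $X_V$ is aspherical, and
\begin{equation*}
G_{\{1,\ldots,n\}}\cong\PSO_n,\qquad G_{\{0,\ldots,n\}}\cong\PS_n .
\end{equation*}
\end{prop}

\begin{proof}
We use the following theorem of \cite{McCuMi}, see also \cite{BMMM,JMM}. The group $\PSO_n$ acts on a contractible complex with strict fundamental domain $|\HT(\{1,\ldots,n\})|$. The stabilizer of a chain with least element $T$ is the free abelian group $\pi_1(\T_T)$, where the loop $\alpha\mapsto(\theta_u=\alpha\mathbf 1_J)$ acts by conjugating the generators $x_j$, $j\in J$, by $x_u$. It follows that $\widehat X_{\{1,\ldots,n\}}$ is homotopy equivalent to the Borel construction of this action, which settles the first case.

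The space $X_{\{0,\ldots,n\}}$ is a retract of the analogous space without the condition on $\theta_0$, the retraction replacing $\theta_0$ by a constant. It is therefore aspherical. Its fundamental group is the subgroup of $\PSO_{n+1}$ generated by the partial conjugations by $x_1,\ldots,x_n$. Choosing the representatives which fix $x_0$ identifies this subgroup with $\PS_n$.
\end{proof}

\subsection{Characters and their supports}

The group $G_V$ is generated by the fundamental groups of the tori $\T_u\subseteq X_V$, for $u\neq0$, and $X_V$ lies in the product of these tori. So a homomorphism $\chi$ from $G_V$ to an abelian group $A$ is the same thing as a family of functions
\begin{equation*}
\chi_u\colon V\setminus\{u\}\to A,\qquad \sum_{v\neq u}\chi_u(v)=0,
\end{equation*}
with $\chi_0=0$ if $0\in V$. We write $\chi_u(J)=\sum_{v\in J}\chi_u(v)$. This is the value of $\chi$ on any loop of $X_V$ along which $\theta_u$ is translated by $\alpha\mathbf 1_J$, for $\alpha\in\R/\Z$, while the other coordinates are fixed.

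\begin{defi}
If $\chi_u(v)\neq0$, we say that $u$ is a \textbf{source} and that $v$ is a \textbf{target} of $\chi$. The \textbf{support} $\supp\chi$ is the set of all sources and targets.
\end{defi}

A source has at least two targets, so a non zero character has at least three vertices in its support. If $\supp\chi\subseteq B$, then $\chi$ is the pullback by $p_B$ of a character $\chi_B$ of $G_B$.

\begin{defi}
A $G_V$-module $M$ is \textbf{$\chi$-regular} if $1-g$ acts bijectively on $M$ whenever $\chi(g)\neq0$.
\end{defi}

\begin{exple}
If $A=\R$, every module over the Novikov ring $\Nov_\chi(G_V)$ is $\chi$-regular (appendix \ref{appsigma}). If $A$ is the multiplicative group of a field, the rank one module defined by $\chi$ is $\chi$-regular.
\end{exple}

We view $M$ as a local system on $X_V$. The \emph{depth} of a locally closed polyhedral subset $S$ is the least degree in which its Borel--Moore homology with coefficients in $M$ is non zero. Rules (D1) to (D4) for computing with depths are given in appendix \ref{appdepth}.

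\begin{lem}\label{circle}
Let $M$ be $\chi$-regular, let $Z$ be a compact polyhedron, and let $f\colon Z\times\R/\Z\to X_V$ be a map such that $\chi$ is non zero on each loop $f(z,\cdot)$. Then $H_*(Z\times\R/\Z;f^*M)=0$.
\end{lem}

\begin{proof}
The homology of a circle with monodromy $g$ consists of the kernel and the cokernel of $1-g$. We conclude by applying (D4) to the projection onto $Z$.
\end{proof}

\subsection{Decomposition according to rooted forests}

Fix a vertex $r$, and normalize $\theta_u(r)=0$ for all $u\neq r$. For distinct $u,v\in V\setminus\{r\}$, we write $u<v$ if $\theta_u(v)\neq0$.

\begin{prop}\label{forests}
The relation $<$ is the ancestor relation of a rooted forest $F(\theta)$ on $V\setminus\{r\}$. Let $F$ be a rooted forest with $c$ trees, in which the base vertex, if it occurs, has no child. The set $\{\theta : F(\theta)=F\}$ is the product of an open cube of dimension $|V|-1-c$ and of a torus. This torus is a point if $r=0$. Otherwise it consists of the functions $\theta_r$ which are constant on each tree of $F$.
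\end{prop}

\begin{proof}
Condition \eqref{compat} for $(u,v,r)$ shows that $u<v$ implies $\theta_v(u)=0$. If $u<v<x$, then $\theta_v(x)\neq\theta_v(u)$, so $\theta_u(x)=\theta_u(v)$, and $u<x$. If $u<x$ and $v<x$, then \eqref{compat} shows that $u$ and $v$ are comparable. Thus $<$ defines a forest, and the functions $\theta_u$, $u\neq r$, are determined by the non zero values $\theta_u(v)$, where $v$ is a child of $u$. Conversely, any choice of these values satisfies \eqref{compat} for all $u,v\neq r$. The remaining conditions say that $\theta_r(x)=\theta_r(v)$ whenever $v<x$.
\end{proof}

If the forests are ordered by increasing number of comparable pairs, the initial unions of these pieces are closed.

\begin{cor}\label{euler}
The Euler characteristic of $X_V$ is not zero.
\end{cor}

\begin{proof}
Put $k=|V|-1$. If $0\notin V$, only the forests with one tree contribute, and the Euler characteristic is $(-1)^{k-1}k^{k-1}$. If $0\in V$, we take $r=0$. There are $\binom{k-1}{q}k^q$ rooted forests with $q$ edges on $k$ vertices, and the Euler characteristic is $(1-k)^{k-1}$, which equals $1$ for $k=1$.
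\end{proof}

The number of rooted trees which appears in the first case is the dimension of the homology of the hypertree poset \cite{McCM,Oger}.

\section{Relations between subspaces}\label{parking}

The results of this section hold for every local system $M$.

\subsection{Positions of a leaf}

Let $\theta\in X_U$, and choose representatives of the functions $\theta_x$. To add a new vertex $u$ as a leaf, we must choose the values $y_x=\theta_x(u)$ for $x\in U$. For $W\subseteq U$, we set
\begin{equation*}
C_W=\{y\in(\R/\Z)^W : y_x=\theta_x(x')\text{ or }y_{x'}=\theta_{x'}(x),\text{ for all }x\neq x'\text{ in }W\}.
\end{equation*}
Condition \eqref{compat} holds after the addition of $u$ if and only if $y\in C_U$. It imposes no relation between the positions of two new leaves. For each $a\in U$, condition \eqref{compat} for $\theta$ shows that $C_U$ contains the circle
\begin{equation}\label{lobe}
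\{y : y_x=\theta_x(a)\text{ for all }x\neq a\}.
\end{equation}

\begin{lem}\label{cactus}
The space $C_U$ is a finite graph. For every $W\subseteq U$, the fibres of the projection $C_U\to C_W$ are connected.
\end{lem}

\begin{proof}
Let $w\in W$ and consider the projection $C_W\to C_{W\setminus\{w\}}$. The fibre over the point $(\theta_x(w))_x$ is a circle. If $y$ is another point, choose $x$ such that $y_x\neq\theta_x(w)$. A preimage of $y$ must satisfy $y_w=\theta_w(x)$.

This value does define a preimage. Otherwise, there would be $x'$ with $y_{x'}\neq\theta_{x'}(w)$ and $\theta_w(x')\neq\theta_w(x)$. By \eqref{compat}, we would have $\theta_x(w)=\theta_x(x')$ and $\theta_{x'}(w)=\theta_{x'}(x)$. Then $y$ would violate the condition for the pair $x,x'$.

So one fibre is a circle and the others are points. By induction, each $C_W$ is a compact polyhedron of dimension at most one. Finally, surjections with connected fibres between compact Hausdorff spaces are stable under composition.
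\end{proof}

\subsection{Parked vertices}

Let $V=V_0\sqcup Y$ be a partition with $|V_0|\geq2$. For each $u\in Y$, choose an ordered pair $(a_u,b_u)$ of distinct vertices of $V_0$, called the \emph{anchor} of $u$. For $x\neq u$, we consider the equation
\begin{equation*}
(E_{x,u})\qquad
\theta_x(u)=\begin{cases}\theta_x(a_u)&\text{if }x\neq a_u,\\ \theta_x(b_u)&\text{if }x=a_u.\end{cases}
\end{equation*}
Together, these equations specify one point of the circle \eqref{lobe} attached to $a_u$. We call it the \emph{home} of $u$.

\begin{defi}
The vertex $u\in Y$ is \textbf{half-parked} if $(E_{x,u})$ holds for all $x\in V_0$. It is \textbf{parked} if it is a leaf and $(E_{x,u})$ holds for all $x\neq u$. An \textbf{elementary condition} is one of the equations $(E_{x,u})$, or a condition ``$x$ is a leaf'', with $x\in V$.
\end{defi}

For $\sigma\subseteq Y$, the map $p_{V\setminus\sigma}$ restricts to a homeomorphism from the set where all the vertices of $\sigma$ are parked onto $X_{V\setminus\sigma}$. In particular it has a section.

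The next proposition says that each vertex which is not parked costs half a degree.

\begin{prop}\label{half}
Let $Y'\subseteq Y$. Let $\Phi\subseteq X_V$ be defined by some elementary conditions, and possibly by a condition $p_U(\theta)=\beta$, where $U\subseteq V\setminus Y'$ and $\beta\in X_U$. For $u\in Y'$, let $P_u$ be either the set where $u$ is parked or the set where $u$ is half-parked. Then
\begin{equation*}
\dep\Big(\Phi\setminus\bigcup_{u\in Y'}P_u\Big)\geq\frac{|Y'|}{2}.
\end{equation*}
\end{prop}

\begin{proof}
For $\Lambda\subseteq Y'$, let $S_\Lambda$ be the part of this set where the leaves in $Y'$ are exactly the elements of $\Lambda$. We order the $S_\Lambda$ by decreasing $|\Lambda|$. By (D2), it is enough to prove the two inequalities
\begin{equation*}
\dep S_\Lambda\geq|Y'\setminus\Lambda|\qquad\text{and}\qquad\dep S_\Lambda\geq|\Lambda| .
\end{equation*}

\begin{enumerate}
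\item Consider the projection which forgets the functions $\theta_u$ for $u\in Y'\setminus\Lambda$. These vertices do not belong to $U$, so the conditions defining $S_\Lambda$ involve these functions only through their partitions into level sets. Each of these partitions has at least two blocks. The points of $\T_u$ with a given partition into $k$ level sets form a disjoint union of open simplices of dimension $k-1$. Each fibre is therefore a union of open cells of dimension at least $|Y'\setminus\Lambda|$, which we order by increasing dimension. The first inequality follows from (D1), (D2) and (D4).

\item The set $S_\Lambda$ is obtained from
\begin{equation*}
S(\Phi)=\big(\Phi\cap\{\text{all the vertices of }\Lambda\text{ are leaves}\}\big)\setminus\bigcup_{u\in\Lambda}P_u
\end{equation*}
by removing, for each $v\in Y'\setminus\Lambda$, the closed sets $P_v$ and $\{v\text{ is a leaf}\}$. Intersecting $S(\Phi)$ with some of these sets only adds elementary conditions to $\Phi$. By (D3), it is thus enough to prove that $\dep S(\Phi)\geq|\Lambda|$ for every $\Phi$ as in the statement.

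We examine a fibre of $p_{V\setminus\Lambda}$ on $S(\Phi)$. The conditions $(E_{x,u})$ with $x\in\Lambda$ hold automatically, because $x$ is a leaf. A condition $(E_{x,u})$ with $x\notin\Lambda$ and $u\in\Lambda$ fixes the coordinate $y_x$ of the position of $u$ to its value at home. A condition ``$x$ is a leaf'' with $x\notin\Lambda$ has this effect for all $u\in\Lambda$, and otherwise only concerns the base point of the fibre. This includes the condition on the base vertex. All the other conditions only concern the base point.

So the fibre is either empty or a product $\prod_{u\in\Lambda}(K_u\setminus Q_u)$. Here $K_u$ is a fibre of a projection $C_{V\setminus\Lambda}\to C_W$, and $Q_u$ is a subgraph of $K_u$ containing the home of $u$. By lemma \ref{cactus}, $K_u$ is a connected graph. The pair $(K_u,Q_u)$ is therefore homotopy equivalent to a pair whose relative cells all have dimension one. The product of these pairs only has relative cells of dimension $|\Lambda|$, so the fibre has depth at least $|\Lambda|$. We conclude by (D4).\qedhere
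\end{enumerate}
\end{proof}

\subsection{An induction principle}\label{induction}

\begin{lem}\label{quillen}
Let $\Phi\subseteq X_V$ be a compact polyhedron and let $(\Phi_u)_{u\in Y}$ be a finite family of closed subpolyhedra. For $\sigma\subseteq Y$, write $\Phi_\sigma=\Phi\cap\bigcap_{u\in\sigma}\Phi_u$. Suppose that, for every $\sigma\subseteq Y$:
\begin{enumerate}
\item the set $\Phi_\sigma\setminus\bigcup_{u\notin\sigma}\Phi_u$ has depth at least $|Y\setminus\sigma|/2$;
\item for each $u\notin\sigma$, the inclusion $\Phi_{\sigma\cup\{u\}}\to\Phi_\sigma$ is zero in homology with coefficients in $M$.
\end{enumerate}
Then $\dep\Phi\geq|Y|/2$.
\end{lem}

\begin{proof}
We proceed by induction on $k=|Y|$, the case $k=0$ being empty. The induction hypothesis gives $\dep\Phi_\sigma\geq(k-|\sigma|)/2$ for $\sigma\neq\emptyset$. Let $q<k/2$ and $\Psi=\bigcup_u\Phi_u$. By (1), the map $H_q(\Psi;M)\to H_q(\Phi;M)$ is onto.

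The Mayer--Vietoris spectral sequence of $\Psi$ has
\begin{equation*}
E^1_{p,q-p}=\bigoplus_{|\sigma|=p+1}H_{q-p}(\Phi_\sigma;M).
\end{equation*}
For $p\geq1$, this group vanishes, because $q-p<k/2-p\leq(k-p-1)/2$. Hence $H_q(\Phi;M)$ is generated by the images of the groups $H_q(\Phi_u;M)$. These images are zero by (2).
\end{proof}

\section{Vanishing of the twisted homology}

In this section, $\chi\colon G_V\to A$ is a non zero homomorphism to an abelian group and $M$ is a $\chi$-regular module. We bound separately the number of targets and the number of the other sources.

\subsection{Contribution of the targets}

\begin{prop}\label{targets}
Let $V=V_0\sqcup Y$ with $|V_0|\geq2$. Suppose that, for each $u\in Y$, there is $a_u\in V_0$ such that $\chi_{a_u}(u)\neq0$. Then $\dep X_V\geq|Y|/2$.
\end{prop}

\begin{proof}
We complete each $a_u$ into an anchor $(a_u,b_u)$ arbitrarily. We apply lemma \ref{quillen} to $\Phi=X_V$, where $\Phi_u$ is the set on which $u$ is parked. Hypothesis (1) is given by proposition \ref{half}.

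For hypothesis (2), let $\theta\in\Phi_{\sigma\cup\{u\}}$ and add $\alpha\in\R/\Z$ to $\theta_{a_u}(u)$. This moves the leaf $u$ along the circle \eqref{lobe}. As $a_u$ is a source, it is not the base vertex, so we stay in $X_V$. The vertices of $\sigma$ remain parked. We obtain a map $\Phi_{\sigma\cup\{u\}}\times\R/\Z\to\Phi_\sigma$ which extends the inclusion. The value of $\chi$ on its loops is $\chi_{a_u}(u)\neq0$. By lemma \ref{circle}, the inclusion factors through an acyclic space.
\end{proof}

\begin{cor}\label{sixth}
If $\chi$ has $t$ targets, then $\dep X_V\geq t/6$.
\end{cor}

\begin{proof}
For each target $u$, choose $a_u$ with $\chi_{a_u}(u)\neq0$. Each component of the graph with edges $\{u,a_u\}$ has at most one cycle, so this graph can be properly coloured with three colours. Let $Y$ be a largest set of targets of the same colour. Then $|Y|\geq t/3$, and $a_u\notin Y$ for all $u\in Y$. If $|V\setminus Y|=1$, we remove one element from $Y$. We then have $|Y|=|V|-2\geq t/3$, because $|V|\geq3$. In both cases proposition \ref{targets} applies.
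\end{proof}

\subsection{Contribution of the sources}

A source which is not a target has to be handled differently. It must be inserted at a place where it separates its targets, and such a place depends on the point of $X_V$.

\begin{prop}\label{sources}
Let $Y$ be the set of sources of $\chi$ which are not targets. Then $\dep X_V\geq|Y|/4$.
\end{prop}

\begin{proof}
The set $V_0=V\setminus Y$ contains all the targets, so $|V_0|\geq2$. By (D4), it is enough to bound the depth of a fibre $F=p_{V_0}^{-1}(\beta)$.

\medskip
\emph{Choice of the anchors.} For $u\in Y$, choose $a_u\in V_0$ with $\chi_u(a_u)\neq0$. The level sets of $\beta_{a_u}$ form a partition of $V_0\setminus\{a_u\}$, and the sum of $\chi_u$ over this set is $-\chi_u(a_u)$. So one of these level sets, say $J_u$, satisfies $\chi_u(J_u)\neq0$. We choose $b_u\in J_u$. For $L\subseteq Y$, let $F_L\subseteq F$ be the set where all the vertices of $L$ are half-parked.

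\medskip
\emph{First step: $\dep F_L\geq|L|/2$.} By (D4), it is enough to treat a fibre $\Phi$ of the map $p_{V\setminus L}$ on $F_L$. We apply lemma \ref{quillen} to the family $(\Phi_u)_{u\in L}$, where $\Phi_u\subseteq\Phi$ is the set on which $u$ is parked. Hypothesis (1) is given by proposition \ref{half}, with $U=V\setminus L$.

For hypothesis (2), let $\sigma\subseteq L$ and $u\in L\setminus\sigma$, and write $(a,b)=(a_u,b_u)$. For $\theta\in\Phi_{\sigma\cup\{u\}}$, we set
\begin{equation*}
Z=\{a\}\cup\{x\neq a : \theta_a(x)\neq\theta_a(b)\}\cup\{x\in\sigma : a_x=a\}.
\end{equation*}
The function $\theta_a$ is the same at all the points of $\Phi$. Indeed, its restriction to $V\setminus L$ is fixed, and its values on $L$ are then given by the equations $(E_{a,x})$. So $Z$ does not depend on $\theta$, and it does not contain $u$. Let $\theta^\alpha$ be obtained from $\theta$ by replacing the constant function $\theta_u$ by $\alpha\mathbf 1_Z$. We claim that $\theta^\alpha\in\Phi_\sigma$.

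To check \eqref{compat}, we take two vertices $v,x\neq u$, exactly one of which lies in $Z$. We must prove that $\theta_v(x)=\theta_v(u)$. This is clear if $v\in\sigma$, because $v$ is then a leaf. Otherwise, there are three cases.
\begin{itemize}
\item If $v=a$, then $x\notin Z$, so $\theta_a(x)=\theta_a(b)=\theta_a(u)$.
\item Suppose that $v\neq a$, and that either $x=a$, or $x\in\sigma$ and $a_x=a$. Then $\theta_v(x)=\theta_v(a)=\theta_v(u)$.
\item In the remaining case, exactly one of $\theta_a(v)$ and $\theta_a(x)$ equals $\theta_a(b)$. Condition \eqref{compat} for $(a,v,x)$ gives $\theta_v(x)=\theta_v(a)=\theta_v(u)$.
\end{itemize}
As $u$ is a source, it is not the base vertex, so $\theta^\alpha\in X_V$. Since $u\in L$, changing $\theta_u$ does not affect the conditions which define $\Phi$. Finally, a vertex $x\in\sigma$ remains parked provided that $x$ and $a_x$ are both in $Z$ or both outside $Z$. If $a_x=a$, both are in $Z$. If $a_x\neq a$, this follows from $\theta_a(x)=\theta_a(a_x)$. The claim is proved.

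The map $(\theta,\alpha)\mapsto\theta^\alpha$ extends the inclusion of $\Phi_{\sigma\cup\{u\}}$ in $\Phi_\sigma$. As $Y$ contains no target, the value of $\chi$ on its loops is
\begin{equation*}
\chi_u(Z)=\chi_u(Z\cap V_0)=\chi_u(V_0\setminus J_u)=-\chi_u(J_u)\neq0 .
\end{equation*}
Lemma \ref{circle} gives hypothesis (2), and the first step follows.

\medskip
\emph{Second step.} For $Y'\subseteq Y$, let $S_{Y'}\subseteq F$ be the set where the vertices of $Y$ which are not half-parked are exactly those of $Y'$:
\begin{equation*}
S_{Y'}=F_{Y\setminus Y'}\setminus\bigcup_{u\in Y'}F_{\{u\}}.
\end{equation*}
Proposition \ref{half}, with $U=V_0$, gives $\dep S_{Y'}\geq|Y'|/2$. The first step and (D3) give $\dep S_{Y'}\geq|Y\setminus Y'|/2$. One of these two bounds is at least $|Y|/4$. We conclude by (D2), ordering the sets $S_{Y'}$ by increasing $|Y'|$.
\end{proof}

\subsection{The vanishing theorem}

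\begin{thm}\label{vanishing}
Let $\chi$ be a homomorphism from $G_V$ to an abelian group and let $M$ be a $\chi$-regular module. Then
\begin{equation*}
H_q(G_V;M)=0\qquad\text{for all }q<\frac{|\supp\chi|}{10}.
\end{equation*}
\end{thm}

\begin{proof}
We may assume that $\chi\neq0$. Let $e=\dep X_V$. By corollary \ref{sixth}, there are at most $6e$ targets. By proposition \ref{sources}, the support has at most $4e$ other elements. We conclude by proposition \ref{aspherical}.
\end{proof}

A single source gives another bound, which is sometimes better.

\begin{defi}
For $r\in V$, let $\mu(\chi_r)$ be the largest number of blocks in a partition of $V\setminus\{r\}$ such that $\chi_r(J)=0$ for every block $J$.
\end{defi}

\begin{prop}\label{rootbound}
If $r$ is a source of $\chi$ and $M$ is $\chi$-regular, then $H_q(G_V;M)=0$ for all $q<|V|-1-\mu(\chi_r)$.
\end{prop}

\begin{proof}
Consider the piece of proposition \ref{forests} attached to a forest with $c$ trees. If $\chi_r$ has a non zero sum on one of the trees, then $\chi$ is non zero on the torus factor, and the piece is acyclic by lemma \ref{circle}. Otherwise $c\leq\mu(\chi_r)$, and the cube factor has dimension at least $|V|-1-\mu(\chi_r)$. We conclude by (D1) and (D2).
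\end{proof}

\section{Invariants of the McCool groups}

Unless otherwise stated, $\chi$ is now a non zero real character of $G_V$. We set
\begin{equation*}
d(\chi)=\min\{q : H_q(G_V;\Nov_\chi(G_V))\neq0\}.
\end{equation*}
The homeomorphism $\theta\mapsto-\theta$ shows that $d(-\chi)=d(\chi)$. By appendix \ref{appsigma}, $\chi$ belongs to $\Sigma^m(G_V;\Z)$ if and only if $m<d(\chi)$. If $\chi$ has values in $\Z$, this holds if and only if $\ker\chi$ is of type $\FP_m$.

\subsection{Characters carried by a hypertree}

\begin{defi}
The character $\chi$ is \textbf{carried} by a hypertree $T$ if, for each vertex $u$, the function $\chi_u$ vanishes outside the edges containing $u$, and $\chi_u(E\setminus\{u\})=0$ for each edge $E$ containing $u$.
\end{defi}

\begin{prop}\label{upper}
If $\chi$ is carried by $T$, then $d(\chi)\leq\sum_{E\in T}(|E|-2)$.
\end{prop}

\begin{proof}
The character $\chi$ is pulled back by the restriction map $p\colon X_V\to\prod_{E\in T}X_E$. We first construct a section of $p$.

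Let $(\theta^E)_E$ be a point of the product. We normalize each $\theta^E_u$ to vanish at a chosen vertex of $E\setminus\{u\}$. For $x\in V$, let $x_E$ be the vertex of $E$ which is closest to $x$ in $T$. We set $\theta_u(x)=\theta^E_u(x_E)$, where $E$ is the first edge on the path from $u$ to $x$. Let us check \eqref{compat} for $(u,v,x)$.
\begin{itemize}
\item Suppose that $u$ and $v$ lie in an edge $E$. The condition is clear if $x_E\in\{u,v\}$. Otherwise it is the condition for $(u,v,x_E)$ in $X_E$.
\item Suppose that a vertex $z$ separates $u$ from $v$. If $x$ is not in the branch of $u$ at $z$, then $\theta_u(x)=\theta_u(z)=\theta_u(v)$. If it is, then $\theta_v(x)=\theta_v(z)=\theta_v(u)$.
\end{itemize}
We thus obtain a section.

Let $\mathbb K$ be the field of series $\sum c_\lambda t^\lambda$, with rational coefficients and real exponents, which have finitely many terms below each bound. We let $g\in G_V$ act on it by $t^{\chi(g)}$. This is a $\Nov_\chi(G_V)$-module, and the corresponding local system is pulled back by $p$. By corollary \ref{euler}, the product $\prod X_E$ has a non zero Euler characteristic. Its homology with coefficients in $\mathbb K$ is therefore non zero in some degree $q\leq\sum(|E|-2)$. Because of the section, $H_q(G_V;\mathbb K)\neq0$. Lemma \ref{allmodules} gives $d(\chi)\leq q$.
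\end{proof}

\subsection{Position of a character in the invariants}

\begin{thm}\label{main}
Every non zero real character $\chi$ of $\PS_n$ or of $\PSO_n$ satisfies
\begin{equation*}
\frac{|\supp\chi|}{10}\leq d(\chi)\leq|\supp\chi|-2 .
\end{equation*}
In particular, $\chi$ belongs to $\Sigma^m$ if its support has more than $10m$ elements, and does not belong to $\Sigma^m$ if its support has at most $m+2$ elements.
\end{thm}

\begin{proof}
The lower bound is theorem \ref{vanishing} for the Novikov ring. For the upper bound, we apply proposition \ref{upper} to a hypertree having $\supp\chi$ as an edge, and whose other edges have two elements.
\end{proof}

\begin{thm}\label{onesource}
For every source $r$ of $\chi$, we have $d(\chi)\geq|V|-1-\mu(\chi_r)$. Equality holds if $r$ is the only source.
\end{thm}

\begin{proof}
The inequality is proposition \ref{rootbound}. Suppose that $r$ is the only source, and choose a partition of $V\setminus\{r\}$ into $\mu(\chi_r)$ blocks $J$ with $\chi_r(J)=0$. Then $\chi$ is carried by the hypertree with edges $J\cup\{r\}$. Proposition \ref{upper} gives $d(\chi)\leq\sum_J(|J|-1)=|V|-1-\mu(\chi_r)$.
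\end{proof}

\begin{exple}
Suppose that $\chi$ has one source and four targets. If its values are $(1,-1,1,-1)$, then $d(\chi)=2$. If they are $(1,1,1,-3)$, then $d(\chi)=3$. So the support alone does not determine $d(\chi)$.
\end{exple}

\begin{exple}
In any rank, suppose that there is a source $r$ such that $\chi_r$ has a non zero sum on every non empty proper subset of $\supp\chi\setminus\{r\}$. Then the two theorems give $d(\chi)=|\supp\chi|-2$. For the positive characters of $\PS_n$, we recover the homological form of the result of \cite{Zar}.
\end{exple}

\begin{exple}\label{triples}
Let $\chi$ be a sum of $k\geq2$ characters whose supports are disjoint triples. It is carried by a hypertree made of these triples and of edges with two elements, so $d(\chi)\leq k$. Choose a source in each triple, and apply proposition \ref{targets} to the set of the $2k$ other vertices of the triples. We obtain $d(\chi)=k=|\supp\chi|/3$.
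\end{exple}

\subsection{Stability of the invariants}

We first show that $d(\chi)$ only depends on a finite amount of combinatorial data.

\begin{prop}\label{polyhedral}
The number $d(\chi)$ only depends on $V$ and on the set of pairs $(u,J)$ such that $\chi_u(J)=0$. Consequently, the non zero characters outside $\Sigma^m(G_V;\Z)$ are the non zero points of a finite union of subspaces, each of which is defined by equations $\chi_u(J)=0$.
\end{prop}

\begin{proof}
A hypertree $T$ is \emph{dead} if $\chi$ vanishes on $\pi_1(\T_T)$, and \emph{live} otherwise. The set of dead hypertrees is determined by the pairs in the statement. In the space \eqref{hocolim}, consider the closed subspace $\widehat X_{\mathrm{live}}$ of the points $(t,\theta)$ such that $T_t$ is live. It projects to $|\HT(V)|$ with acyclic fibres, by lemma \ref{circle}. So it is acyclic, and the Novikov homology of $G_V$ is that of the pair $(\widehat X_V,\widehat X_{\mathrm{live}})$.

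The closure of the complement of $\widehat X_{\mathrm{live}}$ projects into the union of the dead tori. These tori have connected intersections, so the image $H$ in $G_V$ of the fundamental group of their union is generated by their fundamental groups. In particular $H\subseteq\ker\chi$. By excision, the Novikov homology is computed by a complex $P\otimes_{\Z H}\Nov_\chi(G_V)$. Here $P$ is a complex of free $\Z H$-modules which, like $H$, only depends on the dead hypertrees.

If $P$ is exact in degrees less than $e$, so is this tensor product, and its homology in degree $e$ is $H_e(P)\otimes_{\Z H}\Nov_\chi(G_V)$. Since $H\subseteq\ker\chi$, the module $\Z H$ is a direct summand of the Novikov ring. Hence $d(\chi)$ is the least degree in which $P$ is not exact. This proves the first assertion.

Suppose now that $\chi\notin\Sigma^m$. Consider the subspace defined by all the equations $\chi_u(J)=0$ which $\chi$ satisfies. The characters which satisfy no further equation of this form are dense in it, and they lie outside $\Sigma^m$. As $\Sigma^m$ is open, it does not meet this subspace.
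\end{proof}

\begin{thm}\label{stability}
Let $m\geq1$ and $n\geq12m$. A non zero character of $\PS_n$ lies outside $\Sigma^m(\PS_n;\Z)$ if and only if it is the pullback of a character outside $\Sigma^m(\PS_{12m};\Z)$, under one of the homomorphisms $\PS_n\to\PS_{12m}$ obtained by killing $n-12m$ generators of $F_n$. The same statement holds for the groups $\PSO_n$.
\end{thm}

\begin{proof}
Suppose first that $\supp\chi\subseteq B\subseteq V$ and that $d(\chi_B)\leq m$. The Novikov ring of $G_B$ is a module over that of $G_V$, and $p_B$ has a section. So $G_V$ has non zero homology with coefficients in this module in some degree at most $m$. Lemma \ref{allmodules} gives $d(\chi)\leq m$.

Conversely, suppose that $d(\chi)\leq m$. Let $V_0$ be the union of $\supp\chi$ and of the base vertex, if there is one. By theorem \ref{main}, $V_0$ has at most $10m$ elements other than $0$. We choose arbitrary anchors for the vertices of $Y=V\setminus V_0$, and we take $M=\Nov_\chi(G_V)$. For $Y'\subseteq Y$, let $S_{Y'}$ be the set where the vertices of $Y$ which are not parked are exactly those of $Y'$. By (D2), one of these sets has depth at most $m$. For this set, proposition \ref{half} gives $|Y'|\leq2m$.

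By (D3), there is then $Y''\subseteq Y'$ such that the set where all the vertices of $Y\setminus Y''$ are parked has depth at most $m$. This set is a copy of $X_B$, with $B=V_0\cup Y''$. The restriction of $\chi$ to it is $\chi_B$, and the restriction of $M$ is a module over $\Nov_{\chi_B}(G_B)$. Lemma \ref{allmodules} gives $d(\chi_B)\leq m$.

The set $B$ has at most $12m$ elements other than $0$. By the first paragraph, we may enlarge it until it has exactly $12m$ of them.
\end{proof}

\subsection{Back to subgroups}

For $n\geq2$, the commutator subgroup of $\PS_n$ is not finitely generated, since $\PS_n$ maps onto $\PS_2\cong F_2$. The abelianization of $\PS_n$ has rank $n(n-1)$. Nevertheless, a bounded number of additional generators is enough to reach any given finiteness property.

\begin{cor}
Let $G$ be $\PS_n$ or $\PSO_n$, and let $m\geq1$. There is a subgroup $N$ of type $\FP_m$ containing $[G,G]$ such that $N/[G,G]$ has rank at most $100m^2$.
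\end{cor}

\begin{proof}
The characters supported on a given set of at most $10m$ vertices form a subspace of dimension at most $100m^2$. There are finitely many such subspaces. We choose a rational subspace of $\Hom(G,\R)$, of codimension at most $100m^2$, which meets each of them only in $0$. Let $N$ be the intersection of the kernels of its elements. By theorem \ref{main}, all the non zero characters vanishing on $N$ belong to $\Sigma^m$. We conclude by theorem \ref{BRthm}.
\end{proof}

Let $\PS_n[\ell]$ be the kernel of the map $\PS_n\to H_1(\PS_n;\Z/\ell\Z)$. Its index is $\ell^{n(n-1)}$.

\begin{cor}
For fixed $q$ and $\ell$, we have $\dim H_q(\PS_n[\ell];\C)=O(n^{12q})$ as $n\to\infty$.
\end{cor}

\begin{proof}
This homology group is the direct sum of the groups $H_q(\PS_n;\C_\chi)$, where $\chi$ runs over the characters with values in the $\ell$-th roots of unity. By theorem \ref{vanishing}, only the characters whose support has at most $10q$ elements contribute, and there are $O(n^{10q})$ of them. Proposition \ref{forests}, with $r=0$, decomposes the classifying space into open cubes, of which $\binom{n-1}{q}n^q$ have dimension $q$. So each summand has dimension $O(n^{2q})$.
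\end{proof}

\appendix

\section{Reminder on Borel--Moore homology}\label{appdepth}

Let $K$ be a compact polyhedron endowed with a local system $M$. A \emph{locally closed polyhedral subset} is a difference $S=K'\setminus K''$ of two closed subpolyhedra $K''\subseteq K'$. Its Borel--Moore homology is
\begin{equation*}
H^{\mathrm{BM}}_q(S;M)=H_q(K',K'';M).
\end{equation*}
It only depends on the space $S$ and on the restriction of $M$ to $S$. It is the ordinary homology if $S$ is compact. If $S'$ is closed in $S$, there is a long exact sequence
\begin{equation*}
\cdots\to H^{\mathrm{BM}}_q(S')\to H^{\mathrm{BM}}_q(S)\to H^{\mathrm{BM}}_q(S\setminus S')\to H^{\mathrm{BM}}_{q-1}(S')\to\cdots
\end{equation*}

\begin{defi}
The \textbf{depth} of $S$ is the least $q$ such that $H^{\mathrm{BM}}_q(S;M)\neq0$. It is infinite if there is no such $q$.
\end{defi}

\begin{prop}
Let $e$ be a real number. The following rules hold.
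\begin{itemize}
\item[(D1)] Taking the product with an open cell of dimension $k$ increases the depth by $k$.
\item[(D2)] Suppose that $S$ is partitioned into $S_1,\ldots,S_k$, and that each union $S_1\cup\dots\cup S_j$ is closed in $S$. If all the $S_j$ have depth at least $e$, so has $S$.
\item[(D3)] Let $B_1,\ldots,B_k$ be closed subpolyhedra. If $S$ and all the sets $S\cap B_{j_1}\cap\dots\cap B_{j_p}$ have depth at least $e$, so has $S\setminus(B_1\cup\dots\cup B_k)$.
\item[(D4)] Let $p\colon K\to K_0$ be a piecewise linear map. If all the sets $S\cap p^{-1}(b)$ have depth at least $e$, so has $S$.
\end{itemize}
\end{prop}

\begin{proof}
Rule (D1) is the suspension isomorphism. Rules (D2) and (D3) follow from the long exact sequence by induction on $k$. For (D4), we choose triangulations such that $p$ is simplicial and $K'$ and $K''$ are subcomplexes \cite[Chapter 2]{RS}. The part of $S$ over an open simplex is the product of this simplex and of a fibre. We then apply (D1) and (D2).
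\end{proof}

\section{Reminder on the invariants \texorpdfstring{$\Sigma^m$}{Sigma m}}\label{appsigma}

Let $G$ be a group with a finite classifying space and let $\chi\colon G\to\R$ be a non zero character. By definition, $\chi$ belongs to $\Sigma^m(G;\Z)$ if $\Z$ is a module of type $\FP_m$ over the monoid ring of $\{g : \chi(g)\geq0\}$.

\begin{thm}[\cite{BR}]\label{BRthm}
The set $\Sigma^m(G;\Z)$ is open in $\Hom(G,\R)\setminus\{0\}$. A subgroup $N$ containing $[G,G]$ is of type $\FP_m$ if and only if every non zero character vanishing on $N$ belongs to $\Sigma^m(G;\Z)$.
\end{thm}

\begin{defi}
The \textbf{Novikov ring} $\Nov_\chi(G)$ consists of the formal sums $\sum n_g\,g$, with integer coefficients, which have only finitely many non zero terms with $\chi(g)\leq c$, for each real number $c$.
\end{defi}

If $\chi(g)\neq0$, then $1-g$ is invertible in this ring, by a geometric series in $g$ or in $g^{-1}$. A homomorphism of groups which is compatible with given characters extends to a homomorphism of Novikov rings. The following criterion is due to J.-C. Sikorav and P. Schweitzer. The sign convention for $\chi$ varies between authors, which is harmless for the McCool groups.

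\begin{thm}[{\cite[Appendix]{Bieri}, \cite[Theorem 5.3]{Fisher}}]
The character $\chi$ belongs to $\Sigma^m(G;\Z)$ if and only if $H_q(G;\Nov_\chi(G))=0$ for all $q\leq m$.
\end{thm}

\begin{lem}\label{allmodules}
If $H_q(G;\Nov_\chi(G))=0$ for all $q\leq m$, then $H_q(G;M)=0$ for all $q\leq m$ and every $\Nov_\chi(G)$-module $M$.
\end{lem}

\begin{proof}
The chain complex with Novikov coefficients is a complex of free modules over the Novikov ring, concentrated in non negative degrees and exact up to degree $m$. It therefore admits a contracting homotopy up to degree $m$. We tensor this homotopy with $M$.
\end{proof}

\end{document}
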